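\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\jac}{jac}
\def\pp{{\mathbb P}}

\begin{document}

\begin{center}
{\Large\sc Degenerations of the generic square matrix as borderings.\\[3pt]
A short proof of the structure of the polar map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Cunha, Ramos and Simis determined the polar map of the determinant for two degenerations of the generic square matrix, one with a cloned entry and one with a staircase of zeros. We give a short common proof of their results. Each matrix is a small core bordered by generic rows and columns, and the determinant of the core is a smooth conic in the first case and a monomial in the second. Block inversion reduces the polar map to that of the core. The linear syzygies come from one formula, and their independence is read off at the identity matrix. The dual varieties and a closed formula for the Hessian of the cloned determinant follow as well.
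\end{abstract}

\section*{Introduction}

Let $f$ be the determinant of an $m\times m$ matrix obtained from the generic one by repeating a variable or by setting some variables to zero. Cunha, Ramos and Simis \cite{CuRaSi} described the polar map of $f$ in two cases. If a diagonal entry is cloned, then $f$ is irreducible and homaloidal, its Hessian is nonzero, and its gradient ideal has maximal linear rank \cite[Theorem 2.3]{CuRaSi}. If a corner staircase is filled with zeros, irreducibility and maximal linear rank persist, but the polar image drops to a Gorenstein ladder determinantal variety \cite[Theorem 3.1]{CuRaSi}. This description of the polar map is the main result we reprove here, with all its items.

The original proof handles the two cases separately. In each, it sorts families of cofactor relations into a large block matrix and analyzes a specialization of the Hessian matrix. It then invokes the birationality criterion of \cite{DHS} in the first case, and an inductive construction of regular sequences in the second.

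All these steps can be avoided. Both degenerations take place in a lower right block $D$, while the other rows and columns stay generic. In Section~\ref{prelim} we prove three short lemmas which transfer the polar map, irreducibility and linear syzygies from $D$ to the whole matrix. In Section~\ref{cloning} we apply them to $\det D=a^2-bc$, and in Section~\ref{zeros} to the case where $\det D$ is a product of variables. The cloning theorem needs only linear algebra, the Jacobian criterion and the irreducibility of the generic determinant. For the zeros we also quote, as \cite{CuRaSi} does, standard facts on ladder determinantal rings. No result of \cite{CuRaSi} is used.

The ingredients have precedents. Am\'endola, Gustafsson, Kohn, Marigliano and Seigal \cite[Proposition 3.4]{AGKMS} computed the maximum likelihood degree of a hyperplane of symmetric matrices by projecting its set of inverses. Their argument adapts to show that the cloned determinant is homaloidal, though it does not address the syzygies or the staircase of zeros. Schur complements are a usual tool for Gaussian models on chordal graphs, and Cox, Misra and Semnani \cite{CMS} use them to prove that certain symmetric determinants are homaloidal. Our syzygy lemma is an infinitesimal open orbit argument, an idea taken from the theory of prehomogeneous vector spaces \cite{SK}; see \cite{Dol} for the link with homaloidal forms. Gondim, Russo and Staglian\`o \cite{GRS} obtain vanishing Hessians from duals of projected Scorza varieties, which is the viewpoint of Lemma~\ref{dual}. The cofactor method of \cite{CuRaSi} is carried further in \cite{RS}. What we add is the reduction of both degenerations to their cores, which settles all the assertions together.

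The main results are Theorem~\ref{main-cloning} and Theorem~\ref{main-zeros}. Theorem~\ref{hessian} and Theorem~\ref{dual-zeros} are byproducts, and recover \cite[Theorems 2.5, 2.6 and 3.16]{CuRaSi}. The results on the ideal of submaximal minors \cite[Theorems 2.4 and 3.7]{CuRaSi} are a separate matter and are not treated here.

The ground field $k$ has characteristic zero. All our assertions descend from the algebraic closure, so we take $k$ algebraically closed.

\section{Preliminaries}\label{prelim}

\subsection{Polar maps and linear syzygies}

Let $f$ be a form of degree $d\geq2$ on an $N$-dimensional vector space $L$ with coordinate ring $R$. Write $J\subset R$ for the ideal of its partial derivatives and $h(f)$ for its Hessian determinant. The gradient $\nabla f$ defines the \emph{polar map} $\pp(L)\dashrightarrow\pp(L^*)$. The closure of its image is the \emph{polar variety}, and $f$ is \emph{homaloidal} if the map is birational.

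We work with the logarithmic gradient
\[
\gamma_f:=\nabla f/f\colon L\dashrightarrow L^*.
\]
It is homogeneous of degree $-1$, so the closure of its image is the affine cone over the polar variety. If $\gamma_f$ is birational, its inverse is homogeneous too and descends to projective space, so $f$ is homaloidal.

A \emph{linear syzygy} of the partial derivatives is the same as a linear map $\theta\colon L\to L$ such that the derivative of $f$ at $X$ in the direction $\theta(X)$ vanishes for all $X$. The \emph{linear rank} of $J$ is the rank of the $R$-module these syzygies generate. It is at most $N-1$, the rank of the full syzygy module, and is called \emph{maximal} when equality holds.

\subsection{Bordered matrices}

Fix $n,s\geq1$ and put $m=n+s$. Let $W$ be a linear space of $s\times s$ matrices containing an invertible one. The \emph{bordering} of the \emph{core} $W$ is the space $L$ of $m\times m$ matrices
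\[
X=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad D\in W,\quad A,B,C\ \text{arbitrary}.
\]
Set $f=\det X$ and $g=\det D$. Where $g\neq0$ one has
\begin{equation}\label{schur}
f=g\det S,\qquad S:=A-BD^{-1}C.
\end{equation}

We pair matrices by $\langle X,Y\rangle=\sum x_{ij}y_{ij}$. Then $\nabla f(X)$ is the restriction to $L$ of the cofactor matrix of $X$, and $\gamma_f(X)$ is the restriction of the inverse transpose $X^{-\top}$. A point of $L^*$ is written $(Y_1,Y_2,Y_3,z)$, where $Y_1,Y_2,Y_3$ have the sizes of $A,B,C$ and $z\in W^*$. Let $\pi$ denote restriction from $s\times s$ matrices to $W^*$.

\begin{Lemma}\label{polar}
One has $\gamma_f=\beta\circ({\rm id}\times\gamma_g)\circ\alpha$, where
\begin{align*}
\alpha(X)&=\bigl(S^{-\top},\ -S^{-\top}C^{\top}D^{-\top},\ -D^{-\top}B^{\top}S^{-\top},\ D\bigr),\\
\beta(Y_1,Y_2,Y_3,z)&=\bigl(Y_1,\ Y_2,\ Y_3,\ z+\pi(Y_3Y_1^{-1}Y_2)\bigr),
\end{align*}
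and $\gamma_g$ acts on the last component. Both $\alpha$ and $\beta$ are birational.
\end{Lemma}

\begin{proof}
Write $\alpha(X)=(Y_1,Y_2,Y_3,D)$. The block inversion formula reads
\[
X^{-\top}=\begin{pmatrix}Y_1&Y_2\\ Y_3&D^{-\top}+Y_3Y_1^{-1}Y_2\end{pmatrix}.
\]
Since $\pi(D^{-\top})=\gamma_g(D)$, this is the asserted factorization. From any $(Y_1,Y_2,Y_3,D)$ with $Y_1$ and $D$ invertible one solves uniquely for $S$, then for $B$ and $C$, then for $A$. Thus $\alpha$ is birational. The map $\beta$ is an automorphism of the open set $\det Y_1\neq0$.
\end{proof}

\begin{Lemma}\label{irreducible}
If the $(s-1)$-minors of $D$ have no common factor, then $f$ is irreducible.
\end{Lemma}

\begin{proof}
The substitution $A\mapsto S$ is an automorphism of $R[1/g]$, and the generic determinant $\det A$ is irreducible in this ring. By (\ref{schur}), so is $f$. Hence in any factorization of $f$ in $R$, one factor divides a power of $g$, and so depends only on $D$. This factor divides all coefficients of $f$ as a polynomial in the entries of $A,B,C$. The coefficient of $x_{1,1}\cdots x_{n-1,n-1}\,x_{n,n+j}\,x_{n+i,n}$ is, up to sign, the minor of $D$ omitting row $i$ and column $j$. So the factor is constant.
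\end{proof}

\begin{Lemma}\label{syzygies}
If $W$ contains the identity matrix and $ED+DE\in W$ for all $D,E\in W$, then $J$ has maximal linear rank.
\end{Lemma}

\begin{proof}
Split each $H\in L$ as
\[
H=\begin{pmatrix}H_1&H_2\\ H_3&E\end{pmatrix}=P+Q,\qquad
P=\begin{pmatrix}H_1&H_2\\ 0&E/2\end{pmatrix},\quad
Q=\begin{pmatrix}0&0\\ H_3&E/2\end{pmatrix},
\]
and set $\theta_H(X)=PX+XQ$. The lower right block of $\theta_H(X)$ is $(ED+DE)/2$, so $\theta_H$ maps $L$ to $L$. The derivative of $f$ in this direction is
\[
\tr\bigl(\adj(X)(PX+XQ)\bigr)=(\tr P+\tr Q)f=(\tr H)f.
\]
Thus $\theta_H$ is a linear syzygy whenever $\tr H=0$. At the identity matrix $\mathbb I\in L$ one has $\theta_H(\mathbb I)=H$. A basis of the traceless hyperplane of $L$ therefore gives $\dim L-1$ linear syzygies which are independent at one point, hence independent over $R$.
\end{proof}

\section{Degeneration by cloning}\label{cloning}

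Let $m\geq3$, and let $\mathcal{GC}$ be the generic $m\times m$ matrix with $x_{m,m}$ replaced by $x_{m-1,m-1}$. It is the bordering of the core
\[
D=\begin{pmatrix}a&b\\ c&a\end{pmatrix},\qquad g=a^2-bc,
\]
where $a=x_{m-1,m-1}$, $b=x_{m-1,m}$ and $c=x_{m,m-1}$. Here $\dim L=m^2-1$.

\subsection{Polar behavior}

\begin{Theorem}\label{main-cloning}
Let $f=\det\mathcal{GC}$. Then:
\begin{itemize}
\item[{\rm (i)}] $f$ is irreducible.
\item[{\rm (ii)}] $h(f)\neq0$.
\item[{\rm (iii)}] $J$ has linear rank $m^2-2$, the largest possible.
\item[{\rm (iv)}] $f$ is homaloidal.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) The $1$-minors $a,b,c$ of $D$ have no common factor. Apply Lemma~\ref{irreducible}.

(ii) and (iv). The map $\gamma_g(a,b,c)=(2a,-c,-b)/g$ has the inverse
\[
(u,v,w)\mapsto (u/2,-w,-v)\big/(u^2/4-vw).
\]
By Lemma~\ref{polar}, $\gamma_f$ is birational, so $f$ is homaloidal. In particular its partial derivatives are algebraically independent, and their Jacobian determinant $h(f)$ is nonzero.

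(iii) The core $W$ contains $\mathbb I$, and it contains $D^2=2aD-g\mathbb I$ along with $D$. So it contains $ED+DE=(D+E)^2-D^2-E^2$ for all $D,E\in W$. Apply Lemma~\ref{syzygies}.
\end{proof}

\begin{Remark}
For $m=2$ one has $f=g$, and the theorem holds as well, with the Koszul relations as linear syzygies. For an arbitrary core, Lemma~\ref{polar} shows that the polar maps of $f$ and $g$ have the same degree and that their images have the same codimension.
\end{Remark}

\subsection{The dual variety}

The dual variety $V(f)^*$ is the closure of the image under the polar map of the smooth locus of $V(f)$. The next lemma holds for any bordering.

\begin{Lemma}\label{dual}
If $f$ is irreducible, the affine cone over $V(f)^*$ is the closure of the set of restrictions to $L$ of the rank one matrices $Y$ with $y_{1,1}\neq0$. In particular, $\dim V(f)^*=2m-2$.
\end{Lemma}

\begin{proof}
The cofactor matrix of a singular matrix has rank at most one, so it is a limit of such matrices $Y$. This gives one inclusion. Conversely, write $Y=y_{1,1}\binom1u\binom1v^{\top}$ with $u,v\in k^{m-1}$. Choose an invertible $D\in W$, let $T={\rm diag}(\mathbb I_{n-1},D)$, and put
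\[
X=\begin{pmatrix}u^{\top}Tv&-u^{\top}T\\ -Tv&T\end{pmatrix}\in L.
\]
This matrix has rank $m-1$, with left kernel spanned by $\binom1u$ and right kernel spanned by $\binom1v$. Its cofactor matrix is thus a nonzero multiple of $Y$, which gives the other inclusion. Finally, $Y$ is determined by its first row and column. These $2m-1$ entries are free apart from $y_{1,1}\neq0$, and restriction to $L$ retains them.
\end{proof}

Segre's \emph{expected multiplicity} of $f$ in $h(f)$ is ${\rm codim}\,V(f)^*-1$; see \cite{CRS}.

\begin{Theorem}\label{hessian}
Let $f=\det\mathcal{GC}$. Then $\dim V(f)^*=2m-2$ and
\[
h(f)=\pm\,2(m-1)\,f^{\,m(m-2)-1}\,(a^2-bc).
\]
In particular, $f$ divides $h(f)$ with exactly the expected multiplicity.
\end{Theorem}

\begin{proof}
Lemma~\ref{dual} gives the dimension. The expected multiplicity is then $(m^2-2)-(2m-2)-1=m(m-2)-1$. Since $f$ does not divide $a^2-bc$, only the formula remains to be proved.

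Write $\jac$ for the Jacobian determinant. Let $F$ be a form of degree $d$ in a column $x$ of $N$ variables, and let $\Gamma$ be the Jacobian matrix of $\gamma_F$. Euler's relation gives $\Gamma x=-\gamma_F$. So the Hessian matrix of $F$ is $F(\Gamma+\gamma_F\gamma_F^{\top})=F\,\Gamma(\mathbb I-x\gamma_F^{\top})$, and
\begin{equation}\label{loghess}
h(F)=(1-d)F^N\jac\gamma_F.
\end{equation}
As $h(g)=-2$, this gives $\jac\gamma_g=2g^{-3}$.

In Lemma~\ref{polar} one has $\jac\beta=1$, and the substitution $A\mapsto S$ also has Jacobian $1$. In the coordinates $(S,C,B,D)$ the differential of $\alpha$ is block triangular. Up to sign and transposition, its diagonal blocks are the maps
\[
Z\mapsto S^{-1}ZS^{-1},\qquad Z\mapsto D^{-1}ZS^{-1},\qquad Z\mapsto S^{-1}ZD^{-1}
\]
and the identity. The first has determinant $(\det S)^{-2n}$, and the next two have determinant $(\det S)^{-2}g^{-n}$ each. Hence $\jac\alpha=\pm(\det S)^{-2m}g^{-2n}=\pm f^{-2m}g^4$, and $\jac\gamma_f=\pm2f^{-2m}g$. Now apply (\ref{loghess}) to $f$, with $N=m^2-1$.
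\end{proof}

\begin{Remark}
The residual factor $a^2-bc$ is stated without proof in \cite[Remark 2.7]{CuRaSi}, which also refers to \cite{LMR} for a geometric treatment of the multiplicity.
\end{Remark}

\section{Degeneration by zeros}\label{zeros}

Let $1\leq r\leq m-2$, and let $\mathcal{DG}(r)$ be the generic $m\times m$ matrix with $x_{i,j}$ replaced by $0$ whenever $i+j>2m-r$. The $\binom{r+1}{2}$ zeros are exactly the entries below the anti-diagonal of the lower right block $D$ of size $s=r+1$. So $\mathcal{DG}(r)$ is a bordering with $n=m-r-1\geq1$, and
\[
g=\pm\prod_{i+j=2m-r}x_{i,j}.
\]

We first recall ladders. For $t\geq2$ and $p+t\leq q\leq2p$, set
\[
\Lambda=\Lambda(p,q)=\{(i,j)\mid 1\leq i,j\leq p,\ i+j\leq q\}.
\]
Let $k[\Lambda]$ be the polynomial ring in the $y_{i,j}$ with $(i,j)\in\Lambda$. Let $I_t(\Lambda)$ be the ideal generated by those $t$-minors of the $p\times p$ matrix $(y_{i,j})$ whose entries all lie in $\Lambda$.

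\begin{Proposition}\label{known}
The ring $k[\Lambda]/I_t(\Lambda)$ is a domain {\rm\cite{Nar}} and is Cohen--Macaulay {\rm\cite{HT}}. It is Gorenstein if and only if $q=p+t$ or $q=2p$ {\rm\cite[p.~120]{Conca}}.
\end{Proposition}

Conca's criterion for a square ladder asks that all inner corners lie on the line $i+j=p+t-1$. The inner corners of $\Lambda(p,q)$ lie on $i+j=q-1$, and there are none exactly when $q=2p$. This gives the form stated above.

Let $Y_1$ be the upper left $(t-1)\times(t-1)$ block of $(y_{i,j})$, and let $Y_2$ and $Y_3$ be the blocks to its right and below it. All three lie in $\Lambda$. We index the entries of $Y_3Y_1^{-1}Y_2$ by $i,j\geq t$.

\begin{Lemma}\label{ladder}
$I_t(\Lambda)$ is the ideal of the closure of the set $\Omega\subset k^\Lambda$ defined by
\[
\det Y_1\neq0,\qquad y_{i,j}=(Y_3Y_1^{-1}Y_2)_{i,j}\quad\text{for all $(i,j)\in\Lambda$ with $i,j\geq t$}.
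\]
Its codimension is the number of these pairs $(i,j)$.
\end{Lemma}

\begin{proof}
A point of $\Omega$ is the restriction to $\Lambda$ of the matrix
$\left(\begin{smallmatrix}Y_1&Y_2\\ Y_3&Y_3Y_1^{-1}Y_2\end{smallmatrix}\right)$,
which has rank $t-1$. So $I_t(\Lambda)$ vanishes on $\Omega$. Conversely, each equation of $\Omega$, multiplied by $\det Y_1$, is a $t$-minor in $\Lambda$. Thus $\Omega$ is the nonempty open subset $\det Y_1\neq0$ of $V(I_t(\Lambda))$, and the first assertion follows since $I_t(\Lambda)$ is prime. The second holds because $\Omega$ is a graph over the remaining coordinates.
\end{proof}

\subsection{Polar behavior}

\begin{Theorem}\label{main-zeros}
Let $f=\det\mathcal{DG}(r)$, with $1\leq r\leq m-2$. Then:
\begin{itemize}
\item[{\rm (a)}] $f$ is irreducible.
\item[{\rm (b)}] The linear rank of $J$ is maximal.
\item[{\rm (c)}] The ideal of the polar variety in $\pp^{m^2-\binom{r+1}{2}-1}$ is generated by the $(m-r)$-minors of the ladder $\Lambda(m-1,2m-r-1)$. Its homogeneous coordinate ring is Gorenstein of dimension $m^2-r(r+1)$, and this number is the analytic spread of $J$.
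\end{itemize}
\end{Theorem}

\begin{proof}
(a) The cofactors in $D$ of the anti-diagonal entries are the monomials $g/x_{i,j}$, which have no common factor. Apply Lemma~\ref{irreducible}.

(b) Reversing the order of the last $r+1$ columns changes $f$ at most by a sign, and turns the core into the algebra of upper triangular matrices. Apply Lemma~\ref{syzygies}.

(c) The coordinates of $\gamma_g$ are $1/x_{i,j}$ on the anti-diagonal of $D$ and $0$ above it. So its image is dense in the subspace of $W^*$ where the coordinates above the anti-diagonal vanish. By Lemma~\ref{polar}, the cone over the polar variety is the closure of the subset of $L^*$ given by
\[
\det Y_1\neq0,\qquad y_{i,j}=(Y_3Y_1^{-1}Y_2)_{i,j}\quad\text{for $i,j\geq m-r$ and $i+j\leq2m-r-1$}.
\]
These $\binom{r+1}{2}$ equations are those of Lemma~\ref{ladder} for
\[
t=m-r,\qquad p=m-1,\qquad q=2m-r-1.
\]
The coordinates outside $\Lambda(p,q)$ are free. Hence the homogeneous coordinate ring is a polynomial ring over $k[\Lambda]/I_t(\Lambda)$, of dimension $m^2-2\binom{r+1}{2}$. It is Gorenstein because $q=p+t$. Since $J$ is generated in one degree, this ring is also the special fiber of $J$, whose dimension is by definition the analytic spread.
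\end{proof}

In both main theorems the polar variety lies in no hyperplane. So the partial derivatives generate $J$ minimally, and our linear rank is the one defined in \cite{CuRaSi} through a minimal presentation.

\subsection{The dual variety}

\begin{Theorem}\label{dual-zeros}
Let $f=\det\mathcal{DG}(r)$, with $1\leq r\leq m-2$. Then:
\begin{itemize}
\item[{\rm (a)}] The ideal of $V(f)^*$ is $I_2(\Lambda(m,2m-r))$. The variety is arithmetically Cohen--Macaulay, of codimension $(m-1)^2-\binom{r+1}{2}$ in $\pp(L^*)$ and of codimension $(m-1)^2-r(r+1)$ in the polar variety.
\item[{\rm (b)}] It is arithmetically Gorenstein exactly when $r=m-2$.
\end{itemize}
\end{Theorem}

\begin{proof}
The coordinates of $L^*$ are indexed by $\Lambda(m,2m-r)$. For $t=2$, the set $\Omega$ of Lemma~\ref{ladder} consists of the restrictions of the rank one matrices with $y_{1,1}\neq0$. By Lemma~\ref{dual}, its closure is the cone over $V(f)^*$. This gives the ideal and the first codimension. The second follows by subtracting $\binom{r+1}{2}$, the codimension of the polar variety. The other assertions are Proposition~\ref{known} with $p=m$, $q=2m-r<2p$ and $t=2$.
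\end{proof}

\begin{Remark}
The statement of \cite[Theorem 3.16]{CuRaSi} also allows $r=0$. Then $f$ is the generic determinant and $V(f)^*$ is the Segre variety $\pp^{m-1}\times\pp^{m-1}$. Item (a) still holds. Item (b) needs $r\geq1$, since this Segre variety is arithmetically Gorenstein for every $m$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AGKMS} C. Am\'endola, L. Gustafsson, K. Kohn, O. Marigliano and A. Seigal, The maximum likelihood degree of linear spaces of symmetric matrices, arXiv:2012.00198.

\bibitem{CRS} C. Ciliberto, F. Russo and A. Simis, Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian, Adv. Math. {\bf 218} (2008), 1759--1805.

\bibitem{Conca} A. Conca, Ladder determinantal rings, J. Pure Appl. Algebra {\bf 98} (1995), 119--134.

\bibitem{CMS} S. Cox, P. Misra and P. Semnani, Homaloidal polynomials and Gaussian models of maximum likelihood degree one, arXiv:2402.06090.

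\bibitem{CuRaSi} R. Cunha, Z. Ramos and A. Simis, Degenerations of the generic square matrix. Polar map and determinantal structure, arXiv:1610.07681.

\bibitem{Dol} I. Dolgachev, Polar Cremona transformations, Michigan Math. J. {\bf 48} (2000), 191--202.

\bibitem{DHS} A. Doria, S. H. Hassanzadeh and A. Simis, A characteristic-free criterion of birationality, Adv. Math. {\bf 230} (2012), 390--413.

\bibitem{GRS} R. Gondim, F. Russo and G. Staglian\`o, Hypersurfaces with vanishing hessian via Dual Cayley Trick, arXiv:1802.01295.

\bibitem{HT} J. Herzog and N. V. Trung, Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals, Adv. Math. {\bf 96} (1992), 1--37.

\bibitem{LMR} J. M. Landsberg, L. Manivel and N. Ressayre, Hypersurfaces with degenerate duals and the geometric complexity theory program, Comment. Math. Helv. {\bf 88} (2013), 469--484.

\bibitem{Nar} H. Narasimhan, The irreducibility of ladder determinantal varieties, J. Algebra {\bf 102} (1986), 162--185.

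\bibitem{RS} Z. Ramos and A. Simis, Matrices over polynomial rings approached by commutative algebra, arXiv:2406.04266.

\bibitem{SK} M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. {\bf 65} (1977), 1--155.

\end{thebibliography}

\end{document}
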